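\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,shuffle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}

\title[FMZVs associated with box-TDI polytopes]{Finite multiple zeta values associated with box-totally dual integral polytopes}
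\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ono proved that the finite multiple zeta value (FMZV) of a 2-colored rooted tree with an essentially positive index is an explicit $\bZ$-linear combination of the usual FMZVs. We prove the same for sums over any box-totally dual integral lattice polytope. This class contains the flow polytopes of all graphs and the base polytopes of all matroids. The positivity hypothesis can be dropped if FMZVs with non-positive entries are admitted, and the formula is the first term of a $p$-adic expansion with integer coefficients which holds for every prime $p$. Conversely, a lattice polytope is box-totally dual integral if the conclusion holds for all its sections by integer boxes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hoffman \cite{H2} and Zhao \cite{Z} investigated the multiple harmonic sums
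$$
\zeta_N(l_1,\ldots,l_s):=\sum_{0<n_1<\cdots<n_s<N}\frac{1}{n_1^{l_1}\cdots n_s^{l_s}}
$$
modulo a prime $N=p$. Kaneko and Zagier collected these residues, for all $p$ at once, in the $\bQ$-algebra $\cA:=(\prod_p\bF_p)/(\bigoplus_p\bF_p)$.

\begin{definition}[\cite{KZ}]
For a tuple $\bl=(l_1,\ldots,l_s)$ of integers, the finite multiple zeta value (FMZV) is $\zeta_\cA(\bl):=(\zeta_p(\bl)\bmod p)_p\in\cA$. Its weight is $l_1+\cdots+l_s$ and its depth is $s$. We call it \emph{usual} if all $l_i$ are positive. The empty tuple has the value $1$.
\end{definition}

Our starting point is a theorem of Ono \cite{O}, which extends Kamano's theorem \cite{K} on sums of Mordell--Tornheim type. Let $X$ be a 2-colored rooted tree, that is, a finite rooted tree with a set $V_\bullet$ of black vertices containing all terminals. Attach an integer $k(e)\geq0$ to each edge $e$, and put
$$
\zeta_\cA(X,k):=\Biggl(\sum_{\substack{(m_v)\in\bZ_{\geq1}^{V_\bullet}\\ \sum m_v=p}}\prod_eL_e^{-k(e)}\bmod p\Biggr)_p,
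$$
where $L_e$ is the sum of the $m_v$ over the black vertices which $e$ separates from the root. If $k$ has a positive sum along each path between two distinct black vertices, then $\zeta_\cA(X,k)$ is an explicit $\bZ$-linear combination of the usual FMZVs \cite[Theorem 1.4]{O}.

This theory was carried over to $t$-adic symmetric values by Ono, Seki and Yamamoto \cite{OSY}, and to polylogarithms by Kawamura \cite{Kaw}. Bachmann, Takeyama and Tasaka \cite{BTT} treated symmetric and $q$-analogues of Kamano's case. All these reductions concern trees, for which the sets of variables in the $L_e$ are nested or disjoint. In the present paper, we ask how far the theorem extends when the coefficients are required to remain integers. We use the language of polytopes. FMZVs were attached to polytopes earlier by Komori \cite{Ko}, who related them to generalized Ehrhart and Bernoulli polynomials.

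Let $E$ be a finite set. Polytopes and their faces are always non-empty. For a polytope $P\subset\bR^E$, we write $P^\circ$ for its relative interior, $\aff P$ for its affine hull, and $\lin P$ for the linear space parallel to $\aff P$.

\begin{definition}
An \emph{index} is a map $k:E\to\bZ$. Set $|k|:=\sum_ek(e)$, $E_+(k):=\{e\mid k(e)>0\}$ and $x^{-k}:=\prod_ex_e^{-k(e)}$, with $0^0=1$. We define
$$
\zeta_p(P,k):=\sum_{\substack{x\in pP^\circ\cap\bZ^E\\ p\nmid x_e\text{ for }e\in E_+(k)}}x^{-k},
\qquad \zeta_\cA(P,k):=(\zeta_p(P,k)\bmod p)_p.
$$
The \emph{defect} of $(P,k)$ is
$$
\delta(P,k):=\dim\{u\in\lin P\mid u_e=0\text{ for all }e\in E_+(k)\}.
$$
We say that $k$ is \emph{essentially positive} on $P$ if $k\geq0$ and $\delta(P,k)=0$.
\end{definition}

Products of powers of arbitrary integral linear forms fit this definition, since each form can be adjoined as a new coordinate. Recall that a matrix is totally unimodular if all its minors are $0$ or $\pm1$.

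\begin{definition}
A polytope is \emph{box-totally dual integral} (box-TDI) if the affine hull of each face has the form $\{x\mid Ax=b\}$ with $A$ totally unimodular. The matrix $A$ may depend on the face.
\end{definition}

The name comes from combinatorial optimization. Chervet, Grappe and Robert \cite{CGR} proved that this condition is equivalent to the original definition, which we shall not need. Our main result is as follows.

\begin{theorem}\label{mt}
Let $P\subset\bR^E$ be a box-TDI lattice polytope and $k:E\to\bZ$ any index. An explicit recursion gives integers $c_i(\bl)$, finitely many of which are non-zero for each $i\geq0$, such that
\begin{equation}\label{eq:main}
\zeta_p(P,k)=\sum_{i\geq0}p^i\sum_{\bl}c_i(\bl)\,\zeta_p(\bl)\quad\text{in }\bZ_p
\end{equation}
for every prime $p$. The tuples $\bl$ with $c_i(\bl)\neq0$ satisfy the following.
\begin{enumerate}
\item[(i)] The weight of $\bl$ is $|k|+i$, and its depth is at most $\dim P$.
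\item[(ii)] If $k\geq0$, the entries of $\bl$ are non-negative, and at most $\delta(P,k)$ of them are zero.
\end{enumerate}
In particular, if $k$ is essentially positive, then $\zeta_\cA(P,k)$ is an explicit $\bZ$-linear combination of the usual FMZVs of weight $|k|$.
\end{theorem}

Ono's theorem is the last assertion for a certain simplex (Example \ref{ex}(ii)). Theorem \ref{mt} allows any graph in place of the tree. It also applies to all lattice generalized permutohedra, whose facet inequalities involve arbitrary subset sums and in general do not form a totally unimodular system. A variable with a non-positive exponent in $\zeta_\cA(\bl)$ can be summed out by Faulhaber's formula. Hence, for every index $k$, the value $\zeta_\cA(P,k)$ lies in the $\bQ$-span of the usual FMZVs.

The hypothesis on $P$ is optimal in the following sense. An \emph{integer box} is a product of closed intervals with integer endpoints, which may coincide. A \emph{section} of $P$ is a non-empty intersection of an integer box with a face of $hP$, for some integer $h\geq1$.

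\begin{theorem}\label{conv}
For a lattice polytope $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is box-TDI.
\item[(b)] For every section $Q$ and every $k\geq0$, the value $\zeta_\cA(Q,k)$ is a $\bZ$-linear combination of FMZVs of weight $|k|$ with non-negative entries.
\item[(c)] For every section $Q$ and every essentially positive $k$ on $Q$, there are integers $c(\bl)$ such that $\zeta_p(Q,k)\equiv\sum_{\bl}c(\bl)\zeta_p(\bl)\pmod p$ for every prime $p$. Here $\bl$ runs over the tuples of positive integers of weight $|k|$.
\end{enumerate}
Assume that for each integer $m\geq2$ there are infinitely many primes $p$ with $m^{p-1}\not\equiv1\pmod{p^2}$. Then these conditions are also equivalent to the following.
\begin{enumerate}
\item[(d)] For every section $Q$ and every essentially positive $k$ on $Q$, the value $\zeta_\cA(Q,k)$ is a $\bQ$-linear combination of the usual FMZVs of weight $|k|$.
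\end{enumerate}
\end{theorem}

The assumption made for (d) follows from the $abc$ conjecture \cite{Si}. Theorem \ref{conv} concerns a polytope together with its sections; we do not classify the individual pairs $(P,k)$ for which a reduction happens to exist.

The proof of Theorem \ref{mt} alternates two steps. The first is a partial fraction decomposition along circuits, which is standard for hyperplane arrangements (see \cite{BV}) and extends the one used in \cite{K,O}. The second moves the lattice points to the boundary along a direction in which all factors but one are constant. It is in the spirit of the difference equations for vector partition functions \cite{DM}. For infinite sums over arbitrary rational cones, Terasoma \cite{T} obtained a reduction to cyclotomic multiple zeta values, with cyclotomic coefficients, by means of integrals.

\section{Basic properties of FMZVs associated with polytopes}

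We begin this section with examples of box-TDI polytopes. Then we establish three operations on our sums: cutting the polytope into pieces of unit cubes, decomposing into partial fractions, and passing to the boundary.

For standard facts on totally unimodular matrices, see \cite[Chapter 19]{Sch}. We write $\one_e\in\bZ^E$ for the $e$-th unit vector. We shall use the following elementary fact. If $G$ is a face of an intersection $P\cap P'$ of polytopes, then
\begin{equation}\label{eq:faces}
\aff G=\aff F\cap\aff F',
\end{equation}
where $F$ and $F'$ are the faces of $P$ and $P'$ whose relative interiors contain a given point of $G^\circ$.

\begin{example}\label{ex}
(i) A polytope $\{x\mid Ax\leq b\}$ with $A$ totally unimodular and $b$ integral is a box-TDI lattice polytope. Indeed, the affine hull of a face is defined by some of the rows, and the vertices are integral by Cramer's rule.

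(ii) Let $X$ be a 2-colored rooted tree. The points $((m_v),(L_e))$ with $m_v\geq0$ and $\sum m_v=1$ form a simplex $P_X$. Its affine hull is defined by one equation at each vertex $v$: the sum of $m_v$ and of the $L_e$ on the edges to the children of $v$ equals $L_e$ on the edge to the parent. Here $m_v$ is omitted if $v$ is not black, and the right hand side is $1$ at the root. Each column of this system has at most one entry $1$, at most one entry $-1$, and zeros elsewhere. So (i) applies.

Both sides of an edge contain a black vertex, hence $0<L_e<p$ on $pP_X^\circ$. Extending $k$ by zero to the coordinates $m_v$, we get $\zeta_\cA(X,k)=\zeta_\cA(P_X,k)$. Now delete the edges with $k(e)>0$. The defect is the dimension of the space of all $(m_v)$ with sum zero on each remaining component. It vanishes exactly when no component has two black vertices, which is Ono's hypothesis.

(iii) Let $P$ be a lattice polytope all of whose edges are parallel to vectors $\one_e-\one_f$. These are the lattice generalized permutohedra, and they include the base polytopes of all matroids. For a face $F$, the space $\lin F$ is spanned by such vectors. So $\aff F$ is defined by fixing the sums of the coordinates over the blocks of a partition of $E$, and $P$ is box-TDI. Two partitions together give the incidence matrix of a bipartite graph. By \eqref{eq:faces}, a non-empty intersection of two such polytopes is again a box-TDI lattice polytope. This argument goes back to Edmonds \cite{E}.
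\end{example}

Let $H\subset\bR^E$ be a non-empty affine subspace. A subset of $E$ is \emph{independent} if the corresponding coordinates are linearly independent on the linear space parallel to $H$. A \emph{basis} is a maximal independent set. For a basis $B$ there are unique real numbers $\gamma_{eb}$ and $\gamma_e$ with
\begin{equation}\label{eq:basis}
x_e=\sum_{b\in B}\gamma_{eb}x_b+\gamma_e\qquad(x\in H,\ e\in E).
\end{equation}
We call $H$ \emph{regular} if these numbers are integers for every basis $B$. Independent sets and bases of a polytope are those of its affine hull.

\begin{lemma}\label{reg}
A polytope is a box-TDI lattice polytope if and only if the affine hulls of all its faces are regular. This class is closed under integer translations and under taking sections.
\end{lemma}

\begin{proof}
Let $H=\{x\mid Ax=b\}$ contain a lattice point, with $A$ totally unimodular. Then $b$ is integral, and we may assume that the rows of $A$ are independent. For a basis $B$, the columns outside $B$ form an invertible square matrix, of determinant $\pm1$. Solving for these variables shows that $H$ is regular.

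Conversely, let $H$ be regular. Fix a basis $B$ and put $\Gamma=(\gamma_{eb})_{e\notin B,\,b\in B}$. Suppose that the minor of $\Gamma$ with rows $R$ and columns $C$ is non-zero. Then $(B\setminus C)\cup R$ is a basis, and the minor is, up to sign, the determinant of the change between the two bases. This change is integral in both directions, so the minor is $\pm1$. Thus \eqref{eq:basis} for $e\notin B$ is a totally unimodular system. A point is regular exactly when it is integral, and the first assertion follows.

Regularity is clearly preserved by integer translations and dilations. Let $H$ be regular, $x_e$ non-constant on $H$, and $c\in\bZ$. If $B'$ is a basis of $H'=H\cap\{x_e=c\}$, then $B'\cup\{e\}$ is a basis of $H$. Substituting $x_e=c$ in \eqref{eq:basis}, we see that $H'$ is regular. Together with \eqref{eq:faces}, this proves the second assertion.
\end{proof}

\begin{definition}
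A pair $(P,k)$ is \emph{reduced} if $P\subset[0,1]^E$ is a box-TDI lattice polytope and $k(e)=0$ whenever $x_e$ is constant on $P$. A \emph{root} is an element $r\in E$ such that $x_r$ is not constant on $P$. Given a root $r$, the index $k$ is \emph{basic} if $\{r\}\cup\{e\mid k(e)\neq0\}$ is independent.
\end{definition}

For a reduced pair, the non-constant coordinates satisfy $0<x_e<p$ on $pP^\circ$. They are therefore $p$-adic units at lattice points, and no term is omitted in $\zeta_p(P,k)$.

To keep track of weights, depths and zeros, we use the following term. A family $(a_j,i_j,Q_j,k_j)_j$ of integers $a_j$, integers $i_j\geq0$ and reduced pairs $(Q_j,k_j)$ is \emph{subordinate} to $(P,k)$ if
\begin{itemize}
\item each value of $i_j$ occurs only finitely often;
\item $\dim Q_j\leq\dim P$ and $|k_j|=|k|+i_j$;
\item when $k\geq0$, we have $k_j\geq0$ and $\delta(Q_j,k_j)\leq\delta(P,k)$.
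\end{itemize}

\begin{proposition}\label{cut}
Let $P$ be a box-TDI lattice polytope and $k$ an index. There is a family subordinate to $(P,k)$ such that, for every prime $p$,
$$
\zeta_p(P,k)=\sum_ja_jp^{i_j}\zeta_p(Q_j,k_j)\quad\text{in }\bZ_p.
$$
\end{proposition}

\begin{proof}
The sets $a+\bigl((0,1)^J\times\{0\}^{E\setminus J}\bigr)$, for $a\in\bZ^E$ and $J\subset E$, partition $\bR^E$. Finitely many of them meet $P^\circ$. Each such intersection equals $a+Q^\circ$, where
$$
Q=(P-a)\cap\bigl([0,1]^J\times\{0\}^{E\setminus J}\bigr).
$$
By Lemma \ref{reg}, $Q$ is a box-TDI lattice polytope. A coordinate which is constant on $Q$ has an integer value, so the non-constant coordinates are exactly those in $J$.

If $E_+(k)\not\subset J$, all terms from this piece are omitted in $\zeta_p(P,k)$. Otherwise none is omitted, and the piece contributes the sum of $(x+pa)^{-k}$ over $x\in pQ^\circ\cap\bZ^E$. For $e\notin J$, the corresponding factor is $(pa_e)^{-k(e)}$, with $-k(e)\geq0$. For $e\in J$, we expand it as
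$$
(x_e+pa_e)^{-k(e)}=\sum_{i\geq0}\binom{-k(e)}{i}(pa_e)^ix_e^{-k(e)-i}.
$$
Multiplying out gives the required formula, with the stated weights. If $k\geq0$, the indices which occur are non-negative and have the same set $E_+$ as $k$. Since $\lin Q\subset\lin P$, the defect does not increase.
\end{proof}

\begin{proposition}\label{pfd}
Let $(P,k)$ be reduced and $r$ a root. There is a family $(a_j,i_j,P,k_j)_j$ subordinate to $(P,k)$, with all $k_j$ basic, such that
$$
x^{-k}=\sum_ja_jp^{i_j}x^{-k_j}\quad\text{in }\bZ_p
$$
for every prime $p$ and every $x\in pP^\circ\cap\bZ^E$. If $0\in P$, then all $i_j$ can be taken to be zero.
\end{proposition}

\begin{proof}
Choose an injection $\nu:E\to\bZ_{\geq0}$ with $\nu(r)=0$. We distinguish two cases.

First, suppose that $\{r\}\cup E_+(k)$ is dependent. Take a minimal dependent subset $C$, and let $c\in C$ minimize $\nu$. Then $C\setminus\{c\}\subset E_+(k)$. This independent set extends to a basis. By regularity,
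$$
x_c=\sum_{e\in C\setminus\{c\}}\beta_ex_e+\beta p\quad\text{on }pP,
$$
with integers $\beta_e\neq0$ and $\beta$ which do not depend on $p$. Multiplying by $x^{-k}/x_c$, we obtain
\begin{equation}\label{eq:pfd}
x^{-k}=\sum_{e\in C\setminus\{c\}}\beta_e\,x^{-(k+\one_c-\one_e)}+\beta p\,x^{-(k+\one_c)}.
\end{equation}
In each term of the first sum, the non-negative integer $\sum_{f}\nu(f)\max(k(f),0)$ has decreased. If $k\geq0$, all new indices are non-negative and are positive at $c$. The only element which can leave $E_+$ is $e$, and on $\lin P$ the coordinate $x_e$ is a linear combination of those in $C\setminus\{e\}$. Hence the defect does not increase.

Next, suppose that $\{r\}\cup E_+(k)$ is independent, and extend it to a basis $B$. If $k\geq0$, then $k$ is already basic. In general, the variables outside $B$ occur in $x^{-k}$ with non-negative exponents. Substitute $x_e=\sum_b\gamma_{eb}x_b+\gamma_ep$ for them and expand. This gives a finite sum of terms with basic indices and the stated weights.

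After finitely many applications of these two rules, all terms without a factor $p$ are basic. We then treat the terms with the factor $p^1$ in the same way, then those with $p^2$, and so on. The procedure does not depend on $p$. All indices are supported on non-constant coordinates, so all monomials are $p$-adic units and the series converges to $x^{-k}$. If $0\in P$, the constants $\beta$ and $\gamma_e$ vanish.
\end{proof}

The third operation lowers the dimension. Let $B$ be a basis of a polytope $P$, let $r\in B$, and let $u\in\lin P$ be the vector with
$$
u_r=1,\qquad u_b=0\quad(b\in B\setminus\{r\}).
$$
A proper face $F$ is an \emph{entrance} if $y+\varepsilon u\in P^\circ$ for $y\in F^\circ$ and all small $\varepsilon>0$. This means that $u$ points strictly inward at every facet containing $F$, so the condition does not depend on $y$. An \emph{exit} is defined in the same way with $-u$.

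\begin{proposition}\label{sweep}
Let $P$ be a box-TDI lattice polytope, with $B$ and $r$ as above.
\begin{enumerate}
\item[(i)] If $F$ is an entrance or an exit, the projection $\lin F\to\bR^{B\setminus\{r\}}$ is injective.
\item[(ii)] Let $g$ be a function of the coordinates in $B\setminus\{r\}$, defined on the projection of $pP^\circ$. For every $n\in\bZ$,
$$
\sum_{\substack{x\in pP^\circ\cap\bZ^E\\ x_r=n}}g(x)
=\sum_{F\text{ entrance}}\ \sum_{\substack{y\in pF^\circ\cap\bZ^E\\ y_r<n}}g(y)
-\sum_{F\text{ exit}}\ \sum_{\substack{y\in pF^\circ\cap\bZ^E\\ y_r\leq n}}g(y).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel of $\lin P\to\bR^{B\setminus\{r\}}$ is $\bR u$, and $u\notin\lin F$. This proves (i).

Consider the lines of direction $u$ which meet $pP^\circ$ and on which the coordinates in $B\setminus\{r\}$ are integers. Each point occurring in (ii) lies on exactly one such line, and $g$ is constant on each line. It suffices to compare the contributions of one line.

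The line meets $pP$ in a segment $[y,y']$ with $y_r<y'_r$, and meets $pP^\circ$ in the open segment. We have $y\in pF^\circ$ for a unique entrance $F$, and $y'\in pF'^\circ$ for a unique exit $F'$. No face is both an entrance and an exit. By (i), the set $B\setminus\{r\}$ contains a basis of $F$. Since $\aff(pF)$ is regular, $y$ is a lattice point, and so is $y'$ for the same reason. Since $\aff(pP)$ is regular, the point of the line with $x_r=n$ is also a lattice point.

Thus the line contributes $g$ to the left hand side exactly when $y_r<n<y'_r$. It contributes $g$ to the first sum on the right when $y_r<n$, and to the second when $y'_r\leq n$. The two sides agree.
\end{proof}

\section{Proof of the main theorem}

In this section, we state the recursion for reduced pairs and verify it by induction on the dimension. The general case then follows from Proposition \ref{cut}.

We use Hoffman's algebra \cite{H1}, with integer coefficients and integer letters. Let $\frH:=\bZ\langle z_l\mid l\in\bZ\rangle$, and let $\frH'$ be the span of the non-empty words. Words have a weight and a depth, like tuples. Define a linear map $Z_N:\frH\to\bQ$ by $Z_N(z_{l_1}\cdots z_{l_s}):=\zeta_N(l_1,\ldots,l_s)$. The harmonic product is given by $1*v=v*1=v$ and
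$$
vz_l*v'z_{l'}=(v*v'z_{l'})z_l+(vz_l*v')z_{l'}+(v*v')z_{l+l'}.
$$
It satisfies $Z_N(v*v')=Z_N(v)Z_N(v')$. For $a\in\bZ$, define a linear operator on $\frH'$ by $(vz_l)^{\uparrow a}:=vz_{l+a}$. For $v\in\frH'$ we have
\begin{equation}\label{eq:sum}
\sum_{0<n<N}\frac{Z_n(v)}{n^a}=Z_N(vz_a),\qquad
\sum_{0<n<N}\frac{Z_{n+1}(v)}{n^a}=Z_N(vz_a+v^{\uparrow a}).
\end{equation}

On $(\frH\otimes\frH')[[t]]$, right multiplication by $z_a$ and the operator $\uparrow\!a$ act on the second factor. For a prime $p$ and $1\leq N\leq p$, define
$$
Z_{p,N}:(\frH\otimes\frH')[[t]]\to\bZ_p,\qquad t^i\,v\otimes v'\mapsto p^iZ_p(v)Z_N(v').
$$
Similarly, we extend $Z_p$ to $\frH[[t]]$ by $t\mapsto p$.

\begin{definition}\label{rec}
For a reduced pair $(P,k)$ and a root $r$, we define $w(P,k)\in\frH[[t]]$ and $W_r(P,k)\in(\frH\otimes\frH')[[t]]$ by induction on $\dim P$.
\begin{description}
\item[(W1)] If $P$ is a point, then $k=0$ and we put $w(P,k):=1$. Otherwise choose a root $r$, and let $w(P,k)$ be the image of $W_r(P,k)$ under $v\otimes v'\mapsto v*v'$.
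\item[(W2)] If $k$ is not basic, put $W_r(P,k):=\sum_ja_jt^{i_j}W_r(P,k_j)$, with the family constructed in Proposition \ref{pfd}.
\item[(W3)] If $k$ is basic, choose a basis $B$ containing $r$ and the support of $k$. Put $a:=k(r)$ and $k':=k-a\one_r$. Let $\In_0$ be the set of entrances on which $x_r$ is constant. Let $\In$ and $\Out$ be the sets of entrances and exits on which it is not. Put
\begin{align*}
W_r(P,k):={}&\sum_{F\in\In_0}w(F,k')\otimes z_a+\sum_{F\in\In}W_r(F,k')z_a\\
&-\sum_{F\in\Out}\bigl(W_r(F,k')z_a+W_r(F,k')^{\uparrow a}\bigr).
\end{align*}
\end{description}
\end{definition}

The pairs $(F,k')$ in \textbf{(W3)} are reduced. Indeed, for $b\in B\setminus\{r\}$ and $y\in F^\circ$ we have $y_b=(y\pm\varepsilon u)_b\in(0,1)$, so $x_b$ is not constant on the lattice polytope $F$. The choices in Definition \ref{rec} are arbitrary, and they can all be fixed by ordering $E$.

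\begin{proposition}\label{reduced}
Let $(P,k)$ be reduced and $p$ a prime. Then $\zeta_p(P,k)=Z_p(w(P,k))$. For a root $r$ and $1\leq N\leq p$, we have
\begin{equation}\label{eq:partial}
\sum_{\substack{x\in pP^\circ\cap\bZ^E\\ x_r<N}}x^{-k}=Z_{p,N}(W_r(P,k)).
\end{equation}
Each word in the coefficient of $t^i$ in $w(P,k)$ satisfies (i) and (ii) of Theorem \ref{mt}. The same holds for the concatenation $vv'$ of each $v\otimes v'$ in the coefficient of $t^i$ in $W_r(P,k)$.
\end{proposition}

\begin{proof}
We use induction on $\dim P$, the case of a point being clear. The assertions for $w$ follow from those for $W_r$. For the identity, take $N=p$ in \eqref{eq:partial}. For the bounds, note that the words in $v*v'$ have the weight of $vv'$ and at most its depth. If all letters of $vv'$ are non-negative, so are theirs, and they contain $z_0$ at most as often as $vv'$ does.

By Proposition \ref{pfd} and \textbf{(W2)}, we may assume that $k$ is basic. Then $x^{-k}=x_r^{-a}x^{-k'}$, and $x^{-k'}$ depends only on the coordinates in $B\setminus\{r\}$. Since $x_r$ increases along $u$ and $P\subset[0,1]^E$, a constant value of $x_r$ must be $0$ on an entrance and $1$ on an exit. For $0<n<p$, exits of this kind contribute nothing to Proposition \ref{sweep}(ii). That proposition and the induction hypothesis therefore give
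\begin{align*}
\sum_{\substack{x\in pP^\circ\cap\bZ^E\\ x_r=n}}x^{-k'}
={}&\sum_{F\in\In_0}Z_p(w(F,k'))+\sum_{F\in\In}Z_{p,n}(W_r(F,k'))\\
&-\sum_{F\in\Out}Z_{p,n+1}(W_r(F,k')).
\end{align*}
Multiply by $n^{-a}$ and sum over $0<n<N$. By \eqref{eq:sum} and \textbf{(W3)}, the result is \eqref{eq:partial}.

Each operation in \textbf{(W3)} adds $a$ to the weight and at most $1$ to the depth. Since $\dim F<\dim P$, we obtain (i). Suppose that $k\geq0$. Then $\delta(P,k)$ is the number of $b\in B$ with $k(b)=0$. By Proposition \ref{sweep}(i), $\delta(F,k')$ is at most the number of such $b$ in $B\setminus\{r\}$. The operations in \textbf{(W3)} keep the letters non-negative. They create no new $z_0$ if $a>0$, and at most one if $a=0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
With the family of Proposition \ref{cut}, put
$$
w(P,k):=\sum_ja_jt^{i_j}w(Q_j,k_j).
$$
Let $c_i(l_1,\ldots,l_s)$ be the coefficient of $t^iz_{l_1}\cdots z_{l_s}$ in this series. Propositions \ref{cut} and \ref{reduced} give \eqref{eq:main}. Since the family is subordinate to $(P,k)$, they also give (i) and (ii). The last assertion follows by reduction modulo $p$.
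\end{proof}

\begin{example}\label{cross}
For $a,b,c\geq1$, consider the sum with two crossing forms
$$
\sum_{\substack{m_1,m_2,m_3\geq1\\ m_1+m_2+m_3<p}}\frac{1}{(m_1+m_2)^a(m_2+m_3)^b(m_1+m_2+m_3)^c}.
$$
Take the $m_i$ and the three forms as coordinates, and $m_1+m_2+m_3$ as the root. The index is basic, and $u$ is given by $(m_1,m_2,m_3)=(1,-1,1)$. The entrances are the faces $m_1=0$, $m_3=0$ and $m_1=m_3=0$. They give the words $z_az_b$, $z_bz_a$ and $z_{a+b}$. The set $\Out$ consists of the face $m_2=0$, on which \eqref{eq:pfd} produces the shuffle product
$$
z_a\shuffle z_b=\sum_{j=1}^{a+b-1}\left(\binom{j-1}{a-1}+\binom{j-1}{b-1}\right)z_{a+b-j}z_j.
$$
Hence the sum equals
$$
Z_p\bigl((z_a*z_b-z_a\shuffle z_b)z_c-(z_a\shuffle z_b)^{\uparrow c}\bigr).
$$
For $a=b=c=1$, this is $\zeta_p(2,1)-2\zeta_p(1,2)$.
\end{example}

\section{Proof of the converse}

In this section, we show that a face which is not regular can be detected on one-dimensional sections. We then give two examples in which the lattice polytope itself is the obstruction.

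\begin{proof}[Proof of Theorem \ref{conv}]
By Lemma \ref{reg} and Theorem \ref{mt}, (a) implies (b), (c) and (d).

Suppose that (a) fails. Then $\aff F$ is not regular for some face $F$. Since $F$ contains a lattice point, there are a basis $B$ of $F$ and $b\in B$ such that some $\gamma_{eb}$ in \eqref{eq:basis} is not an integer. Let $m\geq2$ be the least common denominator of the rational numbers $\gamma_{eb}$ $(e\in E)$. Then $v:=(m\gamma_{eb})_e$ is a primitive integer vector in $\lin F$. It has $v_b=m$ and vanishes on $B\setminus\{b\}$.

Take a rational point $a_0\in F^\circ$. For a large and sufficiently divisible $h$, the point $a:=ha_0$ is integral and $a+v\in hF$. The segments
$$
Q_j:=\{a+\lambda v\mid0\leq\lambda\leq j/m\}\qquad(1\leq j\leq m)
$$
are sections of $P$. They are cut out of $hF$ by $a_b\leq x_b\leq a_b+j$ and $x_{b'}=a_{b'}$ for $b'\in B\setminus\{b\}$. The lattice points of $pQ_j^\circ$ are $pa+sv$ with $s\in\bZ$ and $0<s<jp/m$.

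For $p\equiv1\pmod m$, we get $\zeta_p(Q_1,0)=(p-1)/m\equiv-1/m\pmod p$. There are infinitely many such primes, so $\zeta_\cA(Q_1,0)$ is not an integer. The FMZVs of weight $0$ with non-negative entries are $\zeta_\cA(0,\ldots,0)=\pm1$. Thus (b) fails.

The index $\one_b$ is essentially positive on $Q_j$. For $p>m$ we have
$$
\zeta_p(Q_j,\one_b)\equiv\sum_{0<s<jp/m}\frac1{ms}\pmod p.
$$
The only tuple of positive integers of weight $1$ is $(1)$, and $\zeta_p(1)\equiv0$ for odd $p$. By Bertrand's postulate there is a prime with $m<p<2m$. For this prime, $\zeta_p(Q_1,\one_b)\equiv1/m\not\equiv0$. Thus (c) fails.

Finally, for $p>m$,
$$
\sum_{j=1}^m\zeta_p(Q_j,\one_b)\equiv\sum_{s=1}^{p-1}\frac{m-\lfloor ms/p\rfloor}{ms}\equiv-\frac{m^{p-1}-1}{p}\pmod p.
$$
The last step is Lerch's formula, obtained by expanding $\prod_{s=1}^{p-1}(ms-p\lfloor ms/p\rfloor)=(p-1)!$ modulo $p^2$. Under the stated assumption, the right hand side is non-zero in $\cA$, whereas $\zeta_\cA(1)=0$. Thus (d) fails.
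\end{proof}

\begin{example}
(i) Adjoin the form $m_1+m_3$ to Example \ref{cross}. The resulting lattice simplex is not box-TDI, because the three pairwise sums add up to $2(m_1+m_2+m_3)$. This relation and Example \ref{cross} give
$$
\sum_{\substack{m_1,m_2,m_3\geq1\\ m_1+m_2+m_3<p}}\frac{1}{(m_1+m_2)(m_2+m_3)(m_1+m_3)}=\frac32\bigl(\zeta_p(2,1)-2\zeta_p(1,2)\bigr).
$$
By \cite{H2,Z}, we have $\zeta_\cA(3)=\zeta_\cA(1,1,1)=0$ and $\zeta_\cA(1,2)=-\zeta_\cA(2,1)=(B_{p-3})_p$, where $B_n$ is the Bernoulli number. So the sum is $\frac92\zeta_\cA(2,1)$ in $\cA$. It is not a $\bZ$-linear combination of the usual FMZVs of weight $3$, unless $p$ divides $B_{p-3}$ for almost all $p$.

(ii) Let $P$ be the lattice pyramid $0\leq x_1\leq x_2\leq1$, $0\leq x_3\leq2x_2$, and let $k=(1,2,1)$. Modulo $7$, the slices $x_2=1,\ldots,6$ contribute $0,6,6,0,1,5$ to $\zeta_7(P,k)$. Hence $\zeta_7(P,k)\equiv4$. On the other hand, $\zeta_7(\bl)\equiv0$ for all tuples $\bl$ of positive integers of weight $4$. So Theorem \ref{mt} is false for general lattice polytopes.
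\end{example}

\section{Applications to graphs and to other moduli}

We close with three consequences. The first replaces the tree in Ono's theorem by an arbitrary graph. For a directed graph $G=(V,E)$ and $x\in\bR^E$, let $\partial x\in\bR^V$ be the inflow minus the outflow.

\begin{corollary}
Let $G$ be a finite directed graph, $b\in\bZ^V$ and $k:E\to\bZ_{\geq0}$. Assume that the edges with $k(e)=0$ form a forest. Then
$$
\Biggl(\sum_{\substack{x\in\{1,\ldots,p-1\}^E\\ \partial x=pb}}x^{-k}\bmod p\Biggr)_p
$$
is an explicit $\bZ$-linear combination of the usual FMZVs of weight $|k|$ whose depth is at most the first Betti number of $G$.
\end{corollary}

\begin{proof}
We may assume that $P=\{x\in[0,1]^E\mid\partial x=b\}$ meets the open cube. Then $P^\circ=P\cap(0,1)^E$, and $\lin P$ is the cycle space of $G$. A forest supports no non-zero cycle, so $\delta(P,k)=0$. Now apply Example \ref{ex}(i) and Theorem \ref{mt}.
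\end{proof}

For certain simplices, the recursion gives an identity of rational numbers, with an arbitrary integer in place of $p$.

\begin{corollary}\label{exact}
Let $V$ be a non-empty finite set. Let $\cF$ be a family of non-empty subsets of $V$ with $V\in\cF$, whose incidence matrix is totally unimodular. For each $k:\cF\to\bZ$, there is an explicit $w\in\frH$ of weight $|k|$ and depth at most $\#V$ such that
$$
\sum_{\substack{(m_v)\in\bZ_{\geq1}^V\\ \sum m_v<N}}\ \prod_{I\in\cF}\Bigl(\sum_{v\in I}m_v\Bigr)^{-k(I)}=Z_N(w)\qquad\text{for all }N\geq1.
$$
If $k\geq0$ and the forms with $k(I)>0$ have rank $\#V$, then all letters of $w$ are positive.
\end{corollary}

\begin{proof}
Let $P$ be the simplex $m_v\geq0$, $\sum m_v\leq1$, with the forms $\sum_{v\in I}m_v$ as further coordinates. It is a box-TDI lattice polytope by Example \ref{ex}(i), and $(P,k)$ is reduced. Take $x_r=\sum_vm_v$ as the root. Every face on which $x_r$ is not constant contains $0$, and the only face on which $x_r$ vanishes is $\{0\}$. By the last assertion of Proposition \ref{pfd}, the recursion gives $W_r(P,k)=1\otimes w$ with $w$ free of $t$. Apply Proposition \ref{reduced} with any prime $p\geq N$.
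\end{proof}

\begin{remark}
The family of all intervals in $\{1,\ldots,s\}$ satisfies the hypothesis. So Corollary \ref{exact} covers the truncated zeta values of the root system of type $A_s$ at all integer indices. Those given by nested or disjoint intervals come from trees, as in \cite{O}. The discretized iterated integrals of Maesaka, Seki and Watanabe \cite{MSW} give earlier exact evaluations of sums with crossing intervals.
\end{remark}

Finally, we replace $p$ by any multiple of $p$, for instance a power of $p$. The proof is a standard argument for polynomial valuations on lattice polytopes (compare \cite{PK}).

\begin{corollary}\label{mult}
Let $P$ be a box-TDI lattice polytope of dimension $d$ and $k$ an index. Put
$$
w_j:=\sum_{h=0}^j(-1)^{j-h}\binom jh\,w((h+1)P,k)\in\frH[[t]].
$$
For every prime $p$ and all integers $m,n\geq1$, we have
$$
\zeta_p(mP,k)\equiv\sum_{j=0}^{d+n-1}\binom{m-1}{j}Z_p(w_j)\pmod{p^n}.
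$$
\end{corollary}

\begin{proof}
By Theorem \ref{mt} and Newton's interpolation formula, it suffices to show that the $(d+n)$-th difference of $m\mapsto\zeta_p(mP,k)$ vanishes modulo $p^n$ for $m\geq1$. The set $P^\circ$ is a disjoint union of relatively open lattice simplices, so we prove this for a lattice simplex with vertices $v_0,\ldots,v_s$, where $s\leq d$.

A lattice point in the relative interior of its $pm$-th dilate is uniquely written as $y+p\sum_in_iv_i$. Here $n_i\in\bZ_{\geq0}$, $y=p\sum_i\theta_iv_i$ with $0<\theta_i\leq1$, and $\sum_i(\theta_i+n_i)=m$. The point $y$ is integral and $h:=\sum_i\theta_i\in\{1,\ldots,s+1\}$. The pairs $(y,h)$ run over a finite set independent of $m$, and whether a term is omitted depends only on $y$.

Fix $(y,h)$ for which the terms are not omitted. By the binomial expansion, the summand is congruent modulo $p^n$ to a polynomial in the $n_i$ over $\bZ_p$ of degree less than $n$. This polynomial is a $\bZ_p$-linear combination of products $\prod_i\binom{n_i}{j_i}$ with $j:=\sum_ij_i<n$. For every $m\geq1$,
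$$
\sum_{n_0+\cdots+n_s=m-h}\ \prod_i\binom{n_i}{j_i}=\binom{m-h+s}{j+s}.
$$
Since $m-h+s\geq0$, the right hand side is a polynomial in $m$ of degree $j+s<d+n$. This completes the proof.
\end{proof}

\begin{remark}
For the standard simplex, Corollary \ref{mult} reduces the sums
$$
\sum_{\substack{x_1+\cdots+x_s=mp\\ x_i\geq1,\ p\nmid x_i}}\frac1{x_1^{k_1}\cdots x_s^{k_s}}\qquad(k_i\geq1)
$$
to multiple harmonic sums modulo any power of $p$, uniformly in $m$ and $p$. The case $k_1=\cdots=k_s=1$ has been much studied. Rosen \cite{R} gave a reduction with rational coefficients when $m$ is a fixed power of $p$, and Chen and Zhao \cite{CZ} gave congruences in terms of Bernoulli numbers.
\end{remark}

\end{document}
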